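\documentclass[aps,prd,nofootinbib,amsmath,amssymb]{revtex4}
\usepackage{hyperref}
\newcommand{\Ham}{\mathsf{H}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}

\title{Dirac hair on extremal dilatonic black holes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Stationary Dirac clouds have been found numerically, as test fields, around the extremal GMGHS black hole. We prove that they exist and determine exactly which of them survive their own gravity. For dilaton coupling $a<1$ there are no clouds. For $a>1$ there are infinitely many, and each one grows into an exact solution of the Einstein--Maxwell--dilaton--Dirac equations. For the string value $a=1$, a cloud of frequency $\omega$ and angular momentum $j$ around a hole of mass $M_0$ grows into hair if and only if $2M_0\omega<\sqrt{j(j+1)}$. We also construct solutions with several closed fermion shells under a weak-coupling condition that is uniform in $a\ge1$, in the charge and in the quantum numbers. At fixed charge, the mass of this hair can be arbitrarily large.
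\end{abstract}
\maketitle

The search for black holes with more parameters than the uniqueness theorems allow usually has two stages. One first finds a stationary test field, called a cloud. One then asks whether the cloud can source its own geometry and so become hair. For scalar fields around the Kerr hole both stages have been carried out, and both rely on superradiance \cite{Hod,HR}.

Fermions have no superradiance, and the classical results on fermionic hair are negative. Finster, Smoller and Yau showed that a closed Dirac shell cannot surround a regular static horizon in Einstein--Maxwell theory, except possibly one of extreme Reissner--Nordstr\"om type, which they excluded numerically \cite{FSY}. Dirac bound states do occur on extreme Kerr, but as test fields \cite{Schmid}. Self-gravitating Dirac solutions with a regular center have been constructed rigorously from the Newtonian limit \cite{Stuart,RN}.

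Dilatonic gravity offers another route. Huang and Zhang found numerically that the extremal Gibbons--Maeda--Garfinkle--Horowitz--Strominger (GMGHS) hole \cite{GM,GHS} binds massive Dirac particles at real frequencies, and explained this by a barrier that persists down to the horizon \cite{HZ}. They later solved the scalar problem exactly \cite{HZ2}. This barrier vanishes, stays finite or diverges at the horizon for dilaton coupling $a<1$, $a=1$ or $a>1$, as was shown for bosons by Holzhey and Wilczek \cite{HW} and for fermions by Abedi and Arfaei \cite{AA}. The clouds of Refs.~\cite{HZ,HZ2} are test fields. Their back reaction is a real concern, because the horizon has zero area and a small amount of matter could overwhelm the geometry near it.

In this Letter we carry out the second stage for every $a$. We find that some of the clouds of Ref.~\cite{HZ} become hair while others cannot, and we locate the dividing line exactly. All arguments are analytic.

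We take the action
\begin{equation}
I=\frac1{16\pi}\int d^4x\sqrt{-g}\left[\mathcal R-2(\nabla\phi)^2-e^{-2a\phi}F^2\right]+I_{\rm Dirac},\qquad a\ge0,
\end{equation}
with a neutral, minimally coupled Dirac field of inverse Compton length $\mu>0$. Newton's constant and the speed of light are set to one, so $\hbar=m_{\rm Pl}^2$ and the fermion mass is $m_f=\hbar\mu$. The hole has electric charge $Q\ne0$; the magnetic case follows from $\phi\to-\phi$. The metric is
\begin{equation}
d\ell^2=-A^2dt^2+R^2\left(ds^2+d\vartheta^2+\sin^2\vartheta\,d\varphi^2\right),\qquad s\in\mathbb R .
\end{equation}
We write $\rho=e^s$, $A=e^U$, $Y=AR$ and $w=R/A$, and a prime denotes $d/ds$. The extremal hole is
\begin{equation}\label{bg}
A_0=h^{-p},\quad Y_0=\rho,\quad \phi_0=aU_0,\qquad h=1+\frac b\rho,\quad p=\frac1{1+a^2},\quad b=\sqrt{1+a^2}\,|Q| .
\end{equation}
It has mass $M_0=pb$, and $w_0=\rho h^{2p}$. For $a=1$, the substitution $r=\rho+2M_0$ gives the metric of Ref.~\cite{HZ}. Following common usage we call $\rho=0$ the horizon, although it is a null singularity for $0<a\le1$ and a timelike one for $a>1$.

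After removing the spinor harmonics and a factor $e^{-i\omega t}/(R\sqrt A)$, the Dirac equation for the real radial spinor $\psi=(f,g)$ reads
\begin{equation}\label{dirac}
f'=-\lambda f+(\Omega+m)g,\qquad g'=\lambda g-(\Omega-m)f,\qquad \Omega=\omega w,\quad m=\mu R .
\end{equation}
Here $\lambda=\pm(j+\frac12)$ labels the channel, so that $j(j+1)=\lambda^2-\frac14$. In the tortoise coordinate $x=\int w\,ds$ this is $\Ham\psi=\omega\psi$, with
\begin{equation}
\Ham=-i\sigma_2\partial_x+\frac\lambda w\,\sigma_1+\mu A\,\sigma_3 .
\end{equation}
Define $N=f^2+g^2$, $P=g^2-f^2$, $X=2fg$ and $\Pi=\Omega N-\lambda X+mP$. Then $N^2=P^2+X^2$, and Eq.~(\ref{dirac}) gives
\begin{equation}\label{ids}
P'=2\lambda N-2\Omega X,\qquad \Pi'=\Omega'N+m'P .
\end{equation}
A \emph{cloud} is a solution with $0<\omega<\mu$ and $\int wN\,ds=1$. Integrals without limits run over the whole line.

Occupying all $2j+1$ magnetic substates of a cloud gives a spherically symmetric closed shell. Its energy density and pressures are \cite{FSY}
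\begin{equation}
(\varrho,\,p_r,\,2p_t)=\frac{\nu}{4\pi AR^3}\,(\Omega N,\ \Pi,\ \lambda X),\qquad \nu=(2j+1)\hbar .
\end{equation}
We allow any amplitude $\nu>0$ and any finite number of shells, labeled by $i$. The Maxwell equation is solved by the constant charge $Q$. With $J=Q^2e^{2(U+a\phi)}/Y$, the Einstein equations for $G^s_s+G^\vartheta_\vartheta$ and for $\mathcal R^t_t$, and the dilaton equation, are
\begin{equation}\label{field}
Y''-Y=S_1,\qquad (YU')'=J+S_2,\qquad (Y\phi')'=aJ,
\end{equation}
where
\begin{equation}\label{src}
S_1=\sum_i\nu_i\,(2\Omega N-\lambda X+2mP)_i,\qquad S_2=\sum_i\nu_i\,(2\Omega N+mP)_i .
\end{equation}
The remaining Einstein equation is the constraint
\begin{equation}\label{con}
\mathcal C\equiv Y'^2-Y^2-Y^2(U'^2+\phi'^2)+YJ-2Y\sum_i\nu_i\Pi_i=0 .
\end{equation}
Differentiating $\mathcal C$ and using Eqs.~(\ref{ids}), (\ref{field}) and (\ref{src}) gives $\mathcal C'=0$.

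The boundary conditions say that the hole keeps its near-horizon structure. Let
\begin{equation}
\Delta=\big(U-U_0,\ \phi-\phi_0,\ \ln(Y/\rho)\big).
\end{equation}
We call a $C^1$ geometry \emph{admissible} if $\Delta\to0$ at infinity, while at the horizon $\Delta$ has a finite limit and $\Delta'\to0$. A \emph{hairy solution} is an admissible geometry, together with at least one shell, that solves Eqs.~(\ref{dirac}) and (\ref{field})--(\ref{con}). We denote its ADM mass by $M$. The horizon limit $w_H$ of $w$ is infinite for $a<1$, finite and positive for $a=1$, and zero for $a>1$. We put $\omega_H=|\lambda|/w_H$.

We now state our results, beginning with the test field.

\medskip\noindent\textbf{Result 1.} \emph{(i) For $a<1$ no admissible geometry has a cloud, so there is no hairy solution. (ii) For $a>1$ the extremal hole has infinitely many clouds in every channel, for every $\mu$. (iii) For $a=1$ every cloud of the extremal hole has $2M_0\omega<|\lambda|$. A channel has infinitely many clouds if and only if $\mu M_0\le|\lambda|/2$. A channel with $\lambda<0$ has a cloud for every $\mu$, and a channel with $\lambda>0$ has none when $\mu M_0\ge\lambda/\sqrt2$.}
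\medskip

Thus the lowest cloud with $\lambda<0$ has no critical mass. Next, we say that a cloud of the extremal hole with frequency $\hat\omega$ \emph{grows into hair} if there is a sequence of one-shell hairy solutions, with the same $a,Q,\mu,\lambda$, along which $\nu\to0$, $\sup|\Delta|\to0$ and $\omega\to\hat\omega$.

\medskip\noindent\textbf{Result 2.} \emph{For $a>1$ every cloud grows into hair. For $a=1$ a cloud grows into hair if and only if}
\begin{equation}\label{crit}
2M_0\hat\omega<\sqrt{j(j+1)} .
\end{equation}
\emph{Any finite set of clouds that grow into hair can be occupied together. Smooth hairy solutions exist for all sufficiently small $\nu_i>0$, and $M=M_0+\sum_i\nu_i\hat\omega_i+o(\sum_i\nu_i)$.}
\medskip

Condition (\ref{crit}) is strictly stronger than the test-field bound $2M_0\hat\omega<j+\frac12$. For example, let $j=\frac12$. If $\mu M_0\le\sqrt3/4$, every cloud grows into hair. If $\sqrt3/4<\mu M_0\le1/2$, there are still infinitely many clouds, accumulating at $\mu$, but at most finitely many grow into hair.

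The last result removes the requirement that the hair be light compared with the hole.

\medskip\noindent\textbf{Result 3.} \emph{For each $0<\theta<1$ there is a number $c_\theta>0$, depending on $\theta$ only, with the following property. Take any $a\ge1$, $Q\neq0$, $\mu>0$, and any finite set of distinct levels $(\lambda_i,n_i)$, $n_i=0,1,2,\dots$, with amplitudes $\nu_i>0$. Suppose that}
\begin{equation}\label{unif}
\mu b\le\theta\sqrt{j_i(j_i+1)}\quad\text{for all }i,\qquad \sum_i\frac{\nu_i\mu^2}{|\lambda_i|}\le c_\theta .
\end{equation}
\emph{Then there is a smooth hairy solution whose $i$th shell occupies level $n_i$, counted from the lowest cloud, of channel $\lambda_i$. Its mass obeys $M\ge M_0+\frac16\mu\sum_i\nu_i$.}
\medskip

For $K$ physically normalized shells, the second condition in (\ref{unif}) is simply $2K(m_f/m_{\rm Pl})^2\le c_\theta$. The first holds for all large $j_i$. Hence, for a sufficiently light fermion, every extremal hole with $a\ge1$ carries infinitely many kinds of hair, and $M/M_0$ is unbounded among them.

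We turn to the mechanism behind these statements and to their proofs. Below, $C$ and $c$ are positive constants that may change from line to line. For $a\ge1$ we often use $\rho\le w_0\le\rho+b$.

\medskip\noindent\textbf{Lemma A.} \emph{Let $a\ge1$ and let the geometry be admissible. Then $\Ham$ is essentially self-adjoint on compactly supported spinors, and its eigenvalues are simple. Its spectrum is discrete in $|\omega|<\min(\mu,\omega_H)$ and obeys}
\begin{equation}\label{gap}
|\omega|\ge\frac1{\sqrt2}\,\inf_s\left(\mu A+\frac{|\lambda|}w\right).
\end{equation}
\emph{If $\mu\le\omega_H$ and $YU'\ge c>0$ at large $s$, there are infinitely many clouds. Isolated eigenvalues, and their normalized eigenfunctions in $L^2(w_0ds)$ up to sign, depend continuously on $\Delta$ in the supremum norm.}
\medskip

\noindent\emph{Proof.} A Dirac system is in the limit point case at an infinite endpoint \cite{Weidmann}, which covers $x\to+\infty$. At the horizon, take $\omega=0$ and a solution with $\lambda P<0$ at some point. By Eq.~(\ref{ids}), $N\ge|P|\ge c\rho^{-2|\lambda|}$ further in. This is not normalizable, since $w\ge c\rho$. Both ends are therefore limit point, which gives self-adjointness and simplicity.

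For compactly supported $u$ and a constant angle $\beta$, integration by parts gives
\begin{equation}
\mathrm{Re}\,\big\langle(\sigma_3\cos\beta+\sgn\lambda\;\sigma_1\sin\beta)u,\ \Ham u\big\rangle=\int\Big(\mu A\cos\beta+\frac{|\lambda|}w\sin\beta\Big)|u|^2dx .
\end{equation}
The choice $\beta=\pi/4$ gives (\ref{gap}). Now take $\beta=0$ for $u$ supported near infinity, and $\beta=\pi/2$ for $u$ supported near the horizon. This gives discreteness, because the essential spectrum depends only on the two ends \cite{Weidmann}.

For $u=(v,0)$ we have
\begin{equation}
\langle\Ham u,(\Ham-\mu)u\rangle=\int\Big[(v_x+\lambda v/w)^2-\mu^2A(1-A)v^2\Big]dx .
\end{equation}
The hypothesis on $YU'$ gives $1-A\ge c/x$ at large $x$, and $1/w=O(1/x)$. The form is therefore negative on a fixed bump function dilated to $[L,2L]$, for all large $L$. Bumps with disjoint supports show that the spectral subspace of $(0,\mu)$ has infinite dimension.

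Finally, on the fixed space $L^2(w_0ds)$,
\begin{equation}
(\Ham-\xi)^{-1}=\Big(\Ham_0+\mu\frac{R-R_0}{w_0}\sigma_3-\xi\frac w{w_0}\Big)^{-1}\frac w{w_0}.
\end{equation}
The multipliers are bounded and depend continuously on $\Delta$. So the resolvent and the projections onto isolated eigenvalues are norm continuous \cite{Kato}. $\square$

\medskip
We can now prove Result 1. For $a<1$, at the horizon we have $\Omega\to\infty$, $\Omega'/\Omega\to1-2p<0$ and $m/\Omega\to0$, with $m'/m$ bounded. Hence $\Pi=\Omega N(1+o(1))$, and Eq.~(\ref{ids}) gives $\Pi'/\Pi\to1-2p$. Thus $\Omega N\to\infty$ as $s\to-\infty$, contradicting $\int\Omega N\,ds=\omega$. This is (i).

On the background, $YU'\to M_0$ at infinity. Lemma A therefore gives (ii), and also the infinitely many clouds for $a=1$ and $\mu\le\omega_H=|\lambda|/b$.

For $a=1$ the coefficients of Eq.~(\ref{dirac}) approach constants with an error $O(e^{s/2})$ at the horizon. The solutions are then asymptotic to those of the limiting system \cite{CL}, whose exponents are $\pm\sqrt{\lambda^2-b^2\omega^2}$. None decays if $\omega\ge\omega_H$. So a cloud has $\omega<\omega_H$, and $N$ is comparable to $\rho^{2\alpha}$, where $\alpha=\sqrt{\lambda^2-b^2\omega^2}$ is the exponent found in Ref.~\cite{HZ}.

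Now let $\mu>\omega_H$. The operator $\Ham^2$ equals $-\partial_x^2$ plus a matrix potential. This potential tends to $\omega_H^2$ exponentially at $x\to-\infty$, and to $\mu^2$ at $x\to+\infty$. Thus $\Ham^2-\omega_H^2\ge-\partial_x^2-q$ for some exponentially decaying $q\ge0$. Such a Schr\"odinger operator has finitely many negative eigenvalues, so there are finitely many clouds.

To finish (iii), put $W=|\lambda|/w_0=\omega_H(1-A^2)$. For $\lambda<0$ and $u=v\,(1,-1)/\sqrt2$,
\begin{equation}
\langle\Ham u,(\Ham-\omega_H)u\rangle=\int\Big[(v_x+\mu Av)^2-W(\omega_H-W)v^2\Big]dx .
\end{equation}
Take the Jackiw--Rebbi mode \cite{JR}, $v=\exp(-\mu\int_{-\infty}^xA\,dx)$, cut off over $[-2L,-L]$. The first term is $O(1/L)$ and the second tends to a negative constant. So there is a cloud in $(0,\omega_H)$.

For $\lambda>0$, let $v_\pm=(f\pm g)/\sqrt2$. The Dirac equation becomes
\[
(W-\omega)v_++(\partial_x+\mu A)v_-=0,\qquad (W+\omega)v_-=(\mu A-\partial_x)v_+ .
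\]
Multiply the first equation by $v_+$ and integrate. Using $W<\omega_H$, $\omega<\omega_H$ and $A_x>0$, we get
\begin{equation}
0=\int\Big[\frac{(\mu Av_+-\partial_xv_+)^2}{W+\omega}+(W-\omega)v_+^2\Big]dx>\Big(\frac{\mu^2}{2\omega_H}-\omega_H\Big)\int A^2v_+^2\,dx .
\end{equation}
This is impossible for $\mu\ge\sqrt2\,\omega_H$, and Result 1 is proved.

We next ask how the geometry responds to a given source $S=(S_1,S_2)$. With $|S|=|S_1|+|S_2|$, the relevant quantities are the Newtonian potential of the source and its value at the horizon,
\begin{equation}
V(s)=\int e^{-\max(s,s')}|S(s')|\,ds',\qquad \|S\|=\int\frac{|S|}{\rho}\,ds .
\end{equation}
Let $\mathcal B$ be the Banach space of sources with $\|S\|<\infty$.

\medskip\noindent\textbf{Lemma B.} \emph{There are absolute constants $\delta_0$ and $C$ such that, for $a\ge1$, $b>0$ and $\|S\|\le\delta_0$, Eqs.~(\ref{field}) have exactly one admissible solution. It obeys $|\Delta|\le CV\le C\|S\|$ and $|\Delta'|\le C\|S\|$, and $\Delta$ depends continuously on $S$ in the supremum norm.}
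\medskip

\noindent\emph{Proof.} The boundary conditions force
\begin{equation}
Y=\rho-\frac12\int e^{-|s-s'|}S_1(s')\,ds' .
\end{equation}
Thus $|Y/\rho-1|\le V/2$. The derivative of $Y/\rho$ is bounded by $\|S\|$ and tends to zero at the horizon, where $Y/\rho$ has a limit.

Introduce the harmonic coordinate $\tau=\int_s^\infty ds/Y$. Since $V$ is nonincreasing, $\tau\rho=1+O(V)$. Put
\begin{equation}
\Xi=\phi/a-U,\qquad \zeta=U+a\phi+\ln(1+b\tau),\qquad y=\tau+1/b .
\end{equation}
The last two equations in (\ref{field}) decouple:
\begin{equation}\label{dec}
\Xi_{\tau\tau}=-YS_2,\qquad \zeta_{\tau\tau}=\frac{e^{2\zeta}-1}{y^2}+YS_2 .
\end{equation}
Both functions must be bounded and vanish at $\tau=0$. Hence
\begin{equation}\label{Xi}
\Xi=\int\min(\tau,\tilde\tau)\,S_2(\tilde s)\,d\tilde s,\qquad \Xi_H=\int\tau S_2\,ds,
\end{equation}
where $\tilde\tau=\tau(\tilde s)$ and $\Xi_H$ is the horizon value.

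The Dirichlet Green function of $-\partial_y^2+2/y^2$ on $y>1/b$ is
\begin{equation}
G(y,\tilde y)=\frac{y_<^3-b^{-3}}{3\,y_<\,y_>},
\end{equation}
with $y_<$ and $y_>$ the smaller and larger argument. Both $G$ and $\tau|\partial_yG|$ are at most $\min(\tau,\tilde\tau)\,y_</y_>$. The integral of this bound against $d\tilde y/\tilde y^2$ is at most $3/2$. Therefore
\begin{equation}\label{zeta}
\zeta=-\int_{1/b}^\infty G\,\frac{e^{2\zeta}-1-2\zeta}{\tilde y^2}\,d\tilde y-\int G\,S_2\,d\tilde s
\end{equation}
is solved by contraction in a small ball of continuous functions vanishing at $\tau=\infty$. The same bounds show that $\zeta$ and $\tau\zeta_\tau$ are $O(\|S\|)$. By dominated convergence, both vanish at the horizon.

We also need a maximum principle. Suppose that a bounded function $\eta$ has $\eta(0)=0$ and $\eta_{\tau\tau}\le\kappa\eta$ with $\kappa\ge0$. Then $\eta\ge0$, since otherwise concavity would drive it to $-\infty$. Applied to the difference of two solutions, this gives uniqueness of $\zeta$. Applied to $\int\min(\tau,\tilde\tau)|S_2|\,d\tilde s\pm\zeta$, with $\kappa=(e^{2\zeta}-1)/(\zeta y^2)$, it gives $|\zeta|\le CV$.

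Finally, let $Z=\zeta-\ln[(1+b\tau)/h]$. Then $U-U_0=p(Z-a^2\Xi)$ and $\phi-\phi_0=ap(Z+\Xi)$. The coefficients $p$, $pa$ and $pa^2$ are at most one, and $\partial_s=-Y^{-1}\partial_\tau$, so the stated bounds and admissibility follow. Changing $S$ by $\delta S$ changes $\tau$ by at most $C\|\delta S\|/\rho$. Together with $|\partial_{\tilde y}G|\le1$ and the bound on $\tau\zeta_\tau$, this gives continuity. $\square$

\medskip
Two exact formulas follow. For $a=1$ we have $w=Y(1+b\tau)e^{\Xi-\zeta}$, and $Y\tau\to1$ at the horizon, so
\begin{equation}\label{wH}
w_H=b\,e^{\Xi_H}.
\end{equation}
For sources that decay exponentially in $\rho$, the mass is $M=-U_\tau(0)$. Differentiating Eqs.~(\ref{Xi}) and (\ref{zeta}) gives
\begin{equation}\label{mass}
M=M_0+p\int\Big(a^2+\frac1{1+b\tau}\Big)S_2\,ds+\frac pb\int_0^\infty\frac{e^{2\zeta}-1-2\zeta}{y^3}\,d\tau .
\end{equation}
The last term is nonnegative and of order $b\|S\|^2$.

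Lemma B explains the criterion (\ref{crit}). For $a=1$ a cloud has $N\sim\rho^{2\alpha}$, so it is normalizable for $\alpha>0$. Its potential at the horizon, however, is finite only for $\alpha>\frac12$, which is exactly (\ref{crit}). A condition of the same form on the spinor exponent appears at the extreme Reissner--Nordstr\"om horizon in Ref.~\cite{FSY}. The next lemma turns this observation into a uniform estimate.

\medskip\noindent\textbf{Lemma C.} \emph{Let $a\ge1$, and consider a cloud on an admissible geometry with $A\le2$ and $w\ge\rho/2$. Suppose that, for some $\gamma>\frac12$, $d>0$ and $\rho_c>0$,}
\begin{equation}\label{barrier}
\Lambda\equiv|\lambda|-\sqrt{\Omega^2+\gamma^2}\ge d\qquad\text{for }\rho\le\rho_c .
\end{equation}
\emph{Then the cloud and the source $S$ of its shell obey}
\begin{equation}\label{est}
\int_{\rho\le\rho_c}\frac N{\rho^{2\gamma}}\,ds\le\frac{\omega}{d\,\rho_c^{2\gamma}},\qquad \|S\|\le\nu B,\qquad B=\frac{21\mu|\lambda|}{d\,\rho_c}+\frac{2|\lambda|}{\rho_c^2}.
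\end{equation}

\noindent\emph{Proof.} Let $P_\lambda=P\sgn\lambda$. Equation (\ref{ids}) and the Cauchy--Schwarz inequality give, for both signs,
\begin{equation}
\big(\rho^{\pm2\gamma}P_\lambda\big)'\ge2\Lambda\,\rho^{\pm2\gamma}N .
\end{equation}
If $P_\lambda$ were negative at a point with $\rho\le\rho_c$, the upper sign would give $N\ge c\rho^{-2\gamma}$ further in, which is not normalizable. So $P_\lambda\ge0$ for $\rho\le\rho_c$.

Now integrate the inequality with the lower sign, from a point near the horizon to a sequence $s\to+\infty$ on which $N\to0$. The inner boundary term has the favorable sign. For $\rho>\rho_c$ we use $-\Lambda\le\Omega$, which holds since $\gamma<|\lambda|$. We obtain
\[
d\int_{\rho\le\rho_c}\frac{N}{\rho^{2\gamma}}\,ds\le\int_{\rho>\rho_c}\frac{\Omega N}{\rho^{2\gamma}}\,ds\le\frac{\omega}{\rho_c^{2\gamma}} .
\]

By Eq.~(\ref{src}), $|S|\le\nu(|\lambda|+10\mu w)N$. For $\rho\le\rho_c$ we have $\omega w\le|\lambda|$, so this region contributes at most $11\nu\mu|\lambda|/(d\rho_c)$ to $\|S\|$. By the normalization, the rest contributes at most $\nu(2|\lambda|/\rho_c^2+10\mu/\rho_c)$. Since $d\le|\lambda|$, the bound follows. $\square$

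\medskip
We now construct the hair. Choose $\delta\le\delta_0$ so small that $A\le2$ and $w\ge\rho/2$ whenever $\|S\|\le\delta$. Let $\mathcal K$ be a nonempty closed convex subset of this ball. Suppose that on $\mathcal K$ each occupied level is an isolated eigenvalue $\omega_i(S)\in(0,\mu)$ of the geometry of Lemma B. Suppose also that it is continuous in $S$ and satisfies (\ref{barrier}) with $\gamma_i,d_i,\rho_{c,i}$ independent of $S$. Inserting the normalized eigenfunctions in Eq.~(\ref{src}) defines a new source $T(S)$, with
\[
\|T(S)\|\le\sum_i\nu_iB_i .
\]

The image of $T$ is relatively compact in $\mathcal B$. Indeed, the region $\rho<\rho_1$ contributes $O(\sum_i\rho_1^{2\gamma_i-1})$ to the norm by (\ref{est}), and the region $\rho>\rho_2$ contributes $O(1/\rho_2)$ by the normalization, both uniformly in $S$. On bounded intervals of $s$, the normalization, Eq.~(\ref{dirac}) and Lemma B bound $T(S)$ in $C^1$, so the Arzel\`a--Ascoli theorem applies. Lemmas A and B, with the same tail bounds, show that $T$ is continuous.

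By Schauder's theorem, a continuous map of a nonempty closed convex subset of a Banach space into itself, with relatively compact image, has a fixed point \cite{GT}. So if $T(\mathcal K)\subset\mathcal K$, Eqs.~(\ref{dirac}), (\ref{field}) and (\ref{src}) have a solution. It is smooth by repeated use of the equations, and its spinors decay exponentially in $\rho$ because $\omega_i<\mu$.

It remains to check the constraint. At the horizon $Y$, $Y'$ and $YJ$ vanish, $U'$ and $\phi'$ are bounded, and $Y\sum_i\nu_i\Pi_i\to0$ along a sequence by the normalization. The constant $\mathcal C$ is therefore zero, and \emph{the fixed point is a hairy solution.}

For the existence part of Result 2, take clouds $\hat\omega_i$ of the extremal hole that obey (\ref{crit}) if $a=1$. They are isolated eigenvalues by Lemma A and Result 1. At the horizon $\Omega_i$ tends to $0$ for $a>1$ and to $b\hat\omega_i$ for $a=1$. In both cases the limit satisfies $\Omega_i^2+\frac14<\lambda_i^2$. So (\ref{barrier}) holds on the background for some $\gamma_i>\frac12$ and $\rho_{c,i}$, with a margin that we call $2d_i$.

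By Lemmas A and B, the levels persist and satisfy (\ref{barrier}) with margin $d_i$ on a small ball $\mathcal K=\{\|S\|\le\delta\}$. This ball is invariant when $\sum_i\nu_iB_i\le\delta$. The fixed point has $\|S\|\le\sum_i\nu_iB_i$, so $\sup|\Delta|\to0$ and $\omega_i\to\hat\omega_i$ as the amplitudes vanish.

To obtain the mass, note that $p(a^2+1/h)=1-U_0'$. On the background, $\Omega'/\Omega=1-2U_0'$ and $m'/m=1-U_0'$. Thus $\int\Pi'\,ds=0$ becomes
\begin{equation}
\int(1-U_0')(2\Omega N+mP)\,ds=\int\Omega N\,ds=\hat\omega .
\end{equation}
The eigenfunctions converge in $L^2(w_0ds)$, so Eq.~(\ref{mass}) gives $M=M_0+\sum_i\nu_i\hat\omega_i+o(\sum_i\nu_i)$.

For Result 3 we take $\mathcal K=\{\|S\|\le\delta,\ S_2\ge0\}$ and consider one level at a time. Let $\theta_1=(1+\theta)/2$. Lemma B gives $\mu w\le e^{C\delta}(\mu\rho+\mu b)$. We can therefore choose $\delta$ and $\epsilon$, depending on $\theta$ only, such that
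\begin{equation}
\mu w\le\theta_1\sqrt{j(j+1)}\qquad\text{for }\rho\le\rho_c\equiv\epsilon|\lambda|/\mu .
\end{equation}
In particular $\mu<\omega_H$. Since $S_2\ge0$, the flux $YU'=\int_{-\infty}^s(J+S_2)\,ds$ is positive and increasing. Hence $A\le1$, and Lemma A provides infinitely many clouds in the channel.

Moreover $A_0\ge1/h$, $b/w_0\ge1-1/h$ and $|\lambda|\ge\mu b$, so $\mu A_0+|\lambda|/w_0\ge\mu$. After reducing $\delta$, the bound (\ref{gap}) gives
\begin{equation}
|\omega|\ge e^{-C\delta}\mu/\sqrt2\ge\tfrac23\mu .
\end{equation}
No eigenvalue can cross zero, so the $n$th cloud depends continuously on $S\in\mathcal K$.

Choose $\gamma^2=(2-\theta_1^2)/4$. For $\rho\le\rho_c$,
\[
\lambda^2-\Omega^2-\gamma^2\ge(1-\theta_1^2)\left(\lambda^2-\tfrac12\right)\ge\tfrac12(1-\theta_1^2)\lambda^2 .
\]
If we also require $\epsilon\le(1-\theta_1^2)/4$, then (\ref{barrier}) holds with $d=\epsilon|\lambda|$, and $B=23\mu^2/(\epsilon^2|\lambda|)$. Consequently $\|T(S)\|\le\delta$ under (\ref{unif}) with $c_\theta=\epsilon^2\delta/23$. Positivity is preserved too, because
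\begin{equation}
2\Omega N+mP\ge(2\omega-\mu A)\,wN\ge\tfrac13\mu\,wN .
\end{equation}
Thus $T(\mathcal K)\subset\mathcal K$, and the hairy solution exists. The last inequality also gives $\int S_2\,ds\ge\frac13\mu\sum_i\nu_i$. Equation (\ref{mass}) and $pa^2\ge\frac12$ then give the mass bound, which completes Result 3.

Finally we prove that (\ref{crit}) is necessary. Consider any hairy solution with $a=1$, not necessarily close to the background. Near the horizon $m/\Omega_i\to0$, so $S_2\ge c\sum_i\nu_iN_i$ there. The flux $Y\Xi'$ vanishes at the horizon, so $\Xi'=-Y^{-1}\int_{-\infty}^sS_2\,ds$. Since $\Xi$ has a finite limit, Tonelli's theorem gives $\int N_i\,ds/\rho<\infty$. Hence $\|S\|<\infty$, and Eq.~(\ref{Xi}) holds.

The coefficient matrix of Eq.~(\ref{dirac}) tends to a constant matrix with eigenvalues $\pm\alpha_H$, where $\alpha_H^2=\lambda^2-\omega^2w_H^2$ and $\mathrm{Re}\,\alpha_H\ge0$. By Gronwall's inequality, $N\ge c_\varepsilon\rho^{2\,\mathrm{Re}\,\alpha_H+\varepsilon}$ near the horizon, for every $\varepsilon>0$. Integrability of $N/\rho$ forces $\mathrm{Re}\,\alpha_H\ge\frac12$. So \emph{every shell of every hairy solution with $a=1$ obeys}
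\begin{equation}\label{nec}
\omega\,w_H\le\sqrt{j(j+1)} .
\end{equation}
If a cloud grows into hair, then $w_H\to b$ along the sequence, and therefore $b\hat\omega\le\sqrt{j(j+1)}$.

It remains to exclude equality. Suppose that it holds, and label the sequence by $k$. By Lemma A, $\psi_k\to\hat\psi$ in $L^2(w_0ds)$ after a choice of signs. The limit has $\hat N\sim\rho$ at the horizon. So $I_k=\int N_k\,ds/\rho\to\infty$, by Fatou's lemma. Put $e_k=\nu_kI_k$.

Since $w_k\ge c(\rho+b)$, the normalization gives $\int|S|\,ds\le C\nu_k$ and $\|S\|\le Ce_k$. Also $S_2\ge c\nu_kN_k$ on a half line $s<s_0$ that does not depend on $k$. The rest of the line contributes only $O(\nu_k)=o(e_k)$ to $\Xi_H$ and to $e_k$. Therefore
\begin{equation}\label{shift}
\Xi_H\ge c\,e_k
\end{equation}
for large $k$. Because $\sup|\Delta|\to0$, this forces $e_k\to0$. Lemma B now applies, and
\begin{equation}
|\Delta|\le CV_k\le C\,e_k\min\Big(1,\frac1{I_k\,\rho}\Big).
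\end{equation}
Pairing the Dirac equations of $\psi_k$ and $\hat\psi$ gives
\begin{equation}
(\omega_k-\hat\omega)\int w_k\,\hat\psi\cdot\psi_k\,ds=\int\hat\psi\cdot\big[\mu(R_k-R_0)\sigma_3-\hat\omega(w_k-w_0)\big]\psi_k\,ds .
\end{equation}
The integral on the left tends to one. The right side is at most $C\|V_k\hat\psi\|_{L^2(w_0ds)}$, which is $o(e_k)$ by dominated convergence. Equations (\ref{wH}) and (\ref{shift}) then give
\begin{equation}
\omega_kw_H\ge b\,\big(\hat\omega-o(e_k)\big)(1+c\,e_k)>b\hat\omega=\sqrt{j(j+1)}
\end{equation}
for large $k$. This contradicts (\ref{nec}) and completes Result 2. Physically, a marginal cloud increases $w_H$, and so lowers its own barrier $|\lambda|/w_H$, faster than it can lower its frequency.

In summary, extremal dilatonic black holes carry fully backreacted hair made of neutral fermions when $a\ge1$, and carry no such hair when $a<1$. At the string coupling, a normalizable cloud is not enough. The cloud must also produce a finite gravitational potential at the horizon, and this replaces the bound $j+\frac12$ on $2M_0\omega$ by $\sqrt{j(j+1)}$. The hair keeps the singular horizon of the bald solution, and the nonexistence statements refer to admissible geometries. We have treated the fermions as classical closed shells, as in Ref.~\cite{FSY}, and have not studied the uniqueness or stability of the solutions.

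These results also bear on the proposal that extremal dilatonic holes resemble elementary particles \cite{HW}, for which Ref.~\cite{HZ} offered the clouds as evidence. For $a\ge1$ such a hole can act as the nucleus of a self-consistent gravitational atom. Its shells can be filled in accordance with the exclusion principle, and they can outweigh the nucleus by any factor.

\end{document}
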